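\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\l}{\lambda}
\newcommand{\g}{{\rm g}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\veps}{\varepsilon}
\newcommand{\II}{{\rm II}}

\title[Sharp restriction bounds for spectral clusters]{Sharp restriction bounds for spectral clusters on curved submanifolds and convex boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that spectral clusters for $C^{1,\alpha}$ metrics, $\alpha>0$, satisfy the same $L^q$ restriction bounds as for smooth metrics on every submanifold without asymptotic directions. This removes the loss of derivatives in Blair's estimates, for all $q$ and in all codimensions. We determine the exact regularity threshold, a logarithmic modulus of continuity for the derivatives of the metric, and show that the geometric condition is necessary in codimensions 1 and 2. We also find the sharp $L^q$ exponents for the boundary values of Neumann clusters on manifolds with strictly convex boundary, in every dimension.
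\end{abstract}
\maketitle

\section{Introduction}
Let $M$ be a smooth compact manifold of dimension $n\ge2$ carrying a metric $\g$ which is at least Lipschitz. Except in Theorem \ref{thm:boundary}, $M$ has no boundary. Write $\l_j^2$ for the eigenvalues of $-\Delta_\g$. For $\l\geq2$, let $\Pi_\l$ project onto the eigenfunctions with $\l_j\in[\l,\l+1]$. Functions in the range of $\Pi_\l$ are called spectral clusters. For smooth $\g$, their sharp $L^q(M)$ bounds are due to Sogge \cite{sogge}.

Let $P\subset M$ be a smooth compact submanifold of dimension $1\le k\le n-1$. For smooth $\g$, Burq, G\'erard and Tzvetkov \cite{bgt} and Hu \cite{hu} proved that
\begin{equation}\label{smooth}
\|\Pi_\l f\|_{L^q(P)}\le C\l^{\delta_0}\|f\|_{L^2(M)},\qquad 2\le q\le\infty .
\end{equation}
Here $\delta_0=\frac{n-1}4-\frac{n-2}{2q}$ if $k=n-1$ and $q\le\frac{2n}{n-1}$, and $\delta_0=\frac{n-1}2-\frac kq$ otherwise. There is an extra factor $(\log\l)^{1/2}$ when $(k,q)=(n-2,2)$; see \cite{wz} for recent work on this endpoint. On a hypersurface with definite second fundamental form, $\delta_0$ can be replaced by
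\begin{equation}\label{delta}
\delta(k,q)=\begin{cases}\frac{n-1}3-\frac{2n-3}{3q},&\text{if }k=n-1\text{ and }2\le q\le\frac{2n}{n-1},\\[2pt]
\frac{n-1}2-\frac kq,&\text{otherwise}.\end{cases}
\end{equation}
In particular the $L^2$ exponent drops from $\frac14$ to $\frac16$. See \cite{tataru}, \cite{bgt}, \cite{hu} and \cite{ht}.

Smith \cite{smith1} extended Sogge's bounds to $C^{1,1}$ metrics. Below this regularity they fail, by examples of Smith and Sogge \cite{ss1}; bounds with a loss were proved in \cite{smith2} and \cite{kst}. Blair \cite{blair} studied restrictions for $C^{1,\alpha}$ metrics. With $\sigma=\frac{1-\alpha}{3+\alpha}$, he obtained \eqref{smooth} with the exponent $\delta_0(1+\sigma)$ in the first case above, where it is optimal. In the other cases he obtained $\delta_0+\frac\sigma q$, under an upper bound on $\delta_0$. For hypersurfaces with definite second fundamental form and $q=2$, his exponent is $\frac16+\frac\sigma2$. It was left open whether any loss is needed on such hypersurfaces.

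We show that none is. Let $\omega$ be a modulus of continuity, that is, a concave increasing function with $\omega(0+)=0$. We write $\g\in C^{1,\omega}$ if the first derivatives of $\g$ have modulus of continuity $O(\omega)$. Every $C^1$ metric lies in such a class, and $P$ then has a continuous, normal valued second fundamental form $\II$. A vector $v\ne0$ tangent to $P$ is an \emph{asymptotic direction} if $\II(v,v)=0$. We call $P$ \emph{curved} if it has no asymptotic directions. For a hypersurface this means that $\II$ is definite, and for a curve that the geodesic curvature never vanishes.

\begin{theorem}\label{thm:curved}
Suppose $\g\in C^{1,\omega}$ and $P$ is curved. Then for $2\le q\le\infty$,
\begin{equation}\label{main}
\|\Pi_\l f\|_{L^q(P)}\le C\l^{\delta(k,q)+C\omega(\l^{-2/3})}\|f\|_{L^2(M)},
\end{equation}
with an extra factor $(\log\l)^{1/2}$ when $(k,q)=(n-2,2)$. In particular, the bounds for smooth metrics hold with no loss if $\omega(t)=O(1/|\log t|)$, and so for every $C^{1,\alpha}$ metric with $\alpha>0$.
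\end{theorem}

Neither the regularity assumption nor the geometric one can be weakened.

\begin{theorem}\label{thm:examples}
{\rm(a)} Suppose $\limsup_{t\to0}\omega(t)|\log t|=\infty$. Then there are a $C^{1,\omega}$ metric on the $n$-torus and a curved hypersurface $P$ such that
$$
\limsup_{\l\to\infty}\l^{-\frac16-\frac1{40}\omega(1/\l)}\|\Pi_\l\|_{L^2(M)\to L^2(P)}=\infty .
$$

{\rm(b)} Suppose $\g$ is smooth and $P$ has codimension 1 or 2 and an asymptotic direction. Let $0<\alpha<1$. Then there are metrics arbitrarily close to $\g$ in $C^{1,\alpha}$ for which
$$
\limsup_{\l\to\infty}\l^{-\frac{n-k}{3+\alpha}}\|\Pi_\l\|_{L^2(M)\to L^2(P)}>0 .
$$
\end{theorem}

The exponent in (b) is that of Blair's general upper bound at $q=2$, and it exceeds $\delta_0$. So in codimensions 1 and 2, the bounds \eqref{smooth} hold throughout a $C^{1,\alpha}$ neighborhood of a smooth metric if and only if $P$ is curved.

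One motivation for rough metrics is that the double of a manifold with boundary is Lipschitz. Restriction bounds near a concave boundary were proved by Ariturk \cite{ariturk} for $n=2$ and Dirichlet conditions. A convex boundary behaves differently, since gliding rays stay on it. For the boundary values of Neumann clusters, the sharp exponent is $\frac13$ when $q=2$ (see \cite{tataru} and \cite{bht}), and it is $\frac{n-1}2$ when $q=\infty$ (see \cite{smith2}). Our last result fills in the range between them.

\begin{theorem}\label{thm:boundary}
Suppose $(M,\g)$ is smooth with strictly convex boundary, and $\Pi_\l$ is defined by the Neumann Laplacian. Then for every $\veps>0$,
$$
\|\Pi_\l f\|_{L^q(\p M)}\le C_\veps\l^{\delta+\veps}\|f\|_{L^2(M)},\qquad
\delta=\begin{cases}\frac13+\frac{n-2}2\left(\frac12-\frac1q\right),&2\le q\le\frac{6n}{3n-4},\\[3pt]
(n-1)\left(\frac12-\frac1q\right),&\frac{6n}{3n-4}\le q\le\infty .\end{cases}
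$$
\end{theorem}

In the second range, applying \cite{blair} to the double loses $\frac1{3q}$ derivatives. Theorem \ref{thm:boundary} is the analogue for boundary values of the $L^q(M)$ bounds conjectured by Smith and Sogge \cite{ss2}. We do not remove the factor $\l^\veps$, and we do not treat boundaries of degenerate curvature.

The loss in \cite{blair} comes from adding up estimates on short slabs, as though the same energy could return to $P$ in each of them. We prove that the restriction of a cluster to a curved submanifold is also the restriction of a quasimode of width $\l^{1/3}$ whose norm is smaller by $\l^{-1/6}$. At that width a Lipschitz metric causes no loss, and Blair's local estimate gives exactly the exponents \eqref{delta}. The proof uses positive commutators, in the spirit of Mourre \cite{mourre}. The idea of summing short time bounds by means of local smoothing goes back to Staffilani and Tataru \cite{st}, and was used near concave boundaries in \cite{blair2}.

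For Theorem \ref{thm:boundary}, waves meeting the boundary at angle $\theta$ stay within distance $\theta^2$ of it. Their tangential motion therefore follows the geodesic flow of $\p M$ up to an error $\theta^2$. This gives enough dispersion to combine with the $L^2$ trace bounds.

\subsection*{Notation} We write $A\lesssim B$ for $A\le CB$ with $C$ independent of $\l$, and $A\approx B$ if also $B\lesssim A$. A norm without subscript is an $L^2$ norm or an operator norm on $L^2$. We set $D=-i\p$ and sum over the repeated indices $r,s$. A quantity is \emph{negligible} if it is $O(\l^{-K})$ for every $K$. We may always assume that $\l$ is large.

\subsection*{Remark on the optimality of the exponents} The exponents \eqref{delta} are attained already for smooth metrics \cite{bgt}, \cite{hu}. The first exponent in Theorem \ref{thm:boundary} is attained on the unit ball, by whispering gallery modes (cf.\ \cite{ss2}) whose angular part is a highest weight harmonic. The second is attained by clusters which peak at a boundary point.

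\section{Microlocal reductions}\label{sec:reductions}
Set $R=\l^{-1/3}$. Given a real symmetric Lipschitz matrix $\g^{rs}$ on $\RR^n$, let
$$
H=\l^{-1}(D_r\g^{rs}D_s-\l^2),\qquad |||f|||=\|f\|+\|Hf\|+\l^{-2}\|d^2f\| .
$$
Changing $\l H$ by a first order operator with bounded coefficients gives an equivalent norm. If $\Gamma\in C_c^\infty$, then $\|[\Gamma(D/\l),\g^{rs}]\|\lesssim\l^{-1}$, so $\Gamma(D/\l)$ is bounded for this norm. Let
$$
\mathcal C_\veps=\{\xi:\ \l/4\le|\xi|\le4\l,\ |\xi/|\xi|-e_1|\le\veps\}.
$$

We use two known estimates. They hold when $\veps$ is small and $\|\g^{rs}-\delta^{rs}\|_{\rm Lip}$ is small in terms of $\veps$. The first is Smith's flux estimate \cite{smith2}, \cite[(2.13)]{blair}. If $\widehat f$ is supported where $|\xi|\approx\l$ and $|\xi_j|\gtrsim\veps|\xi|$, then
\begin{equation}\label{flux}
\sup_{c}\|f\|_{L^2(x_j=c)}\lesssim|||f||| .
\end{equation}
The second is \cite[(2.16)]{blair} with $\alpha=0$, summed over cubes of sidelength $R$. If $\widehat f$ is supported in $\mathcal C_\veps$ and $2\le q<\infty$, then
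\begin{equation}\label{wide}
\|f\|_{L^q(\RR^k\times\{0\})}\lesssim\l^{\delta(k,q)}\left(R^{-1/2}\|f\|+R^{1/2}\|Hf\|\right),
\end{equation}
with the logarithm when $(k,q)=(n-2,2)$. The exponent appears there as $\frac23\delta_0+\frac13(\frac{n-1}2-\frac kq)$, which equals $\delta(k,q)$. No curvature is assumed in \eqref{wide}.

The following proposition is proved in \S\ref{sec:curved}.

\begin{proposition}\label{prop}
Let $\g^{rs}\in C^{1,\omega}(\RR^n)$ be bounded, with $|d\g^{rs}|\le C_0\kappa$ for some $\kappa>0$. Suppose that
\begin{equation}\label{hyp}
|\g^{ns}(x)-\delta^{ns}|\lesssim|x_n|+R^2\ \text{ on }\RR^n,\qquad -\p_n\g^{11}(x)\ge\kappa\ \text{ for }|x|\le2 .
\end{equation}
Let $\widehat u$ be supported in $\mathcal C_\veps$, with $\veps$ small in terms of $C_0$. Then there is a function $\tilde u$, equal to $u$ on $\{x_n=0\}$, whose Fourier support lies within $\l^{2/3}$ of that of $u$, and which satisfies
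$$
R^{-1/2}\|\tilde u\|+R^{1/2}\|H\tilde u\|\lesssim\l^{C\omega(\l^{-2/3})}\left(\|u\|+\|Hu\|+\l\|u\|_{L^2(|x|\ge1)}\right).
$$
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:curved}]
The case $q=\infty$ is in \cite{smith2}, so let $q<\infty$. As in that paper, write a normalized cluster as $e^{\l^{-2}\Delta_\g}u_1$, where $u_1$ is a cluster with $\|u_1\|\approx1$. The heat kernel obeys Gaussian upper bounds \cite{sc}. After a partition of unity, it therefore suffices to bound
$$
\|f\|_*=\big\|(\l^ne^{-c\l^2|x|^2})*|f|\big\|_{L^q(\RR^k\times\{0\})},\qquad f=\chi u_1 .
$$
Here $\chi$ is supported near a point of $P$. We use coordinates centered there in which $P$ lies in $\RR^k\times\{0\}$ and $\g(0)$ is Euclidean. The Cauchy-Schwarz and Minkowski inequalities give
\begin{equation}\label{star}
\|f\|_*\lesssim\l^{\frac n2-\frac kq}\|f\|,\qquad
\|f\|_*\lesssim\sup_{|a|\le R^2}\|f(\cdot+a)\|_{L^q(\RR^k\times\{0\})}+\|f\| .
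\end{equation}
By the first bound, we may discard any term which is $O(\l^{-1})$ in $L^2$.

We fix $\veps$ below, and then a small $\rho$. Dilate the coordinates by $\rho$, still calling the frequency $\l$, and take $f$ supported in $|x|\le\frac14$. Cut off $\g^{rs}-\delta^{rs}$ outside $|x|\le10$, so that its $C^1$ norm is $O(\rho)$. Elliptic regularity gives $|||f|||\lesssim1$.

The part of $f$ with frequencies outside $\frac12\l\le|\xi|\le2\l$ is $O(\l^{-1})$ in $L^2$, because $\Delta+\l^2$ is elliptic there and $\rho$ is small. Split the rest into finitely many cones of aperture $\veps/16$. If $|\xi_j|\gtrsim\veps|\xi|$ on a cone for some $j>k$, then \eqref{flux} and Bernstein's inequality bound its contribution by $\l^{\frac{n-1}2-\frac kq}$, which suffices.

Each remaining cone lies within $\veps/8$ of a unit vector $v\in\RR^k\times\{0\}$. Let $f_v$ be the corresponding piece. Rotating in $\RR^k$ and in $\RR^{n-k}$, we may assume that $v=e_1$ and that $\II(v,v)$ is a negative multiple of $e_n$ at the origin.

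We now straighten the normal to $\Sigma=\{x_n=0\}$. Write $x=(x',x_n)$ and let $\nu(x')$ be the unit normal near $e_n$. Fix $\phi\in C_c^\infty(|z|<1)$ with integral 1, and set
$$
\Phi(x)=(x',0)+x_n\int\nu(x'-x_nz)\phi(z)\,dz .
$$
After an integration by parts in $z$, each entry of $d\Phi-I$ has the form $\int(\nu-e_n)(x'-x_nz)\psi(z)\,dz$ with $\psi\in C_c^\infty$. So $d\Phi-I$ belongs to $C^{1,\omega}$ and has $C^1$ norm $O(\rho)$. Thus $\Phi$ is a $C^2$ diffeomorphism of $\RR^n$. It fixes $\Sigma$ pointwise, and $\p_n\Phi=\nu$ there.

The metric $\tilde\g=\Phi^*\g$ lies in $C^{1,\omega}$ and is $O(\rho)$ close to the Euclidean one in $C^1$. On $\Sigma$ it satisfies $\tilde\g^{ns}=\delta^{ns}$. Consequently $-\p_n\tilde\g^{11}(0)=2\rho|\II(v,v)|$, with $\II$ computed before the dilation. The oscillation of $d\tilde\g$ on $|x|\le3$ is $o(\rho)$. Hence \eqref{hyp} holds, with $\kappa\approx\rho$ and $C_0$ independent of $\rho$, for all translates of $\tilde\g$ by vectors of length at most $R^2$. This fixes $\veps$.

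It remains to check the frequency localization of $f_v\circ\Phi$. Write $f_v=K*f_v$, where $\widehat K=\Gamma(\xi/\l)$ is a slightly larger cutoff. Then
$$
f_v(\Phi(x))=\int K(\Phi(x)-\Phi(y))\,f_v(\Phi(y))\,|\det d\Phi(y)|\,dy .
$$
By Schur's test, replacing $\Phi(x)-\Phi(y)$ by $d\Phi(y)(x-y)$ costs $O(\l^{-1})$ in $L^2$. After this replacement, the Fourier support in $x$ is within $O(\rho\l)$ of that of $K$. So $f_v\circ\Phi$ differs by $O(\l^{-1})$ from its smooth frequency cutoff $u$ to a small neighborhood of that set, which we take well inside $\mathcal C_\veps$.

The function $u$ is negligible for $|x|\ge\frac34$, and $|||u|||\lesssim1$ with respect to $\tilde\g$. Composition with $\Phi$ only changes the constant $c$ in $\|\cdot\|_*$. Apply Proposition \ref{prop} to $u(\cdot+a)$, and then \eqref{wide} to $\tilde u$. Since $\RR^k\times\{0\}\subset\Sigma$, the second bound in \eqref{star} gives \eqref{main}.
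\end{proof}

\section{Curved submanifolds}\label{sec:curved}
In this section we prove Proposition \ref{prop}. Normalize
$$
\|u\|+\|Hu\|+\l\|u\|_{L^2(|x|\ge1)}=1 ,
$$
and put $\varpi=\omega(\l^{-2/3})$. The word frequency now refers to $\xi_n$. For $j\ge0$ let
$$
\mu_j=2^j\l^{2/3},\qquad\theta_j=\mu_j/\l=2^jR,\qquad d_j=R\theta_j,\qquad\text{so that }\mu_jd_j=4^j .
$$
Let $J$ be the first index with $\mu_J\ge8\l$. Define
$$
m_j=\theta_j^{-1}\|1_{|\xi_n|\le\mu_j}(D)u\|^2 .
$$
A ray makes an angle less than $\theta_j$ with the hyperplanes $x_n=c$ for a time about $\theta_j$, so we expect $m_j\lesssim1$.

Let $a$ be one of the coefficients $\g^{rs}$. Let $a_{\le j}$ be its smooth truncation to frequencies at most $\mu_j/8$, and set $a_l=a_{\le l}-a_{\le l-1}$. Then
$$
\|a_l\|_\infty\lesssim\varpi\mu_l^{-1},\qquad\|\p_n(a-a_{\le j})\|_\infty\lesssim\varpi,\qquad\|\p_n^2a_{\le j}\|_\infty\lesssim\varpi\mu_j .
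$$
Say that an operator \emph{lives on} a set of frequencies if it is unchanged by composition, on either side, with the projection onto that set. Let $p$ be smooth with $p'$ supported in $[-2,2]$, and let $S_j=p(D_n/\mu_j)$.
\begin{itemize}
\item[(i)] The commutator $[a_{\le j},S_j]$ lives on the $\mu_j/8$ neighborhood of $\mu_j\operatorname{supp}p'$. Taylor expanding $a_{\le j}$ in its kernel gives
$$
i[a_{\le j},S_j]=-\mu_j^{-1}(\p_na_{\le j})\,p'(D_n/\mu_j)+O(\varpi\mu_j^{-1}).
$$
\item[(ii)] For $l>j$, the commutator $[a_l,S_j]$ lives on $|\xi_n|\le\mu_{l+1}$ and has norm $O(\varpi\mu_l^{-1})$.
\end{itemize}
The frequency assertions hold because $p$ is constant on each interval that misses $\operatorname{supp}p'$.

\begin{lemma}\label{lem:angle}
With $\Lambda=\l^{C\varpi}$, we have $\sup_jm_j+\varpi\sum_jm_j\lesssim\Lambda$.
\end{lemma}
\begin{proof}
Take $p'=\phi^2$ with $\phi\ge1$ on $[-1,1]$, and let $v_j=\phi(D_n/\mu_j)u$. In (i) we may move one factor $\phi(D_n/\mu_j)$ to the left, and then replace $\p_na_{\le j}$ by $\p_na$, with errors of the same size. Together with (ii), this gives
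$$
\langle i[H,S_j]u,u\rangle=-\frac1{\l\mu_j}\int\p_n\g^{rs}D_sv_j\overline{D_rv_j}\,dx+O\Big(\varpi\sum_{l\ge j}m_{l+2}\Big).
$$
The left side is $O(\|u\|\|Hu\|)$. The derivatives of $v_j$ in $x_2,\dots,x_n$ have norm $O(\veps\|dv_j\|)$, and $\|dv_j\|_{L^2(|x|\ge2)}\lesssim1$. By \eqref{hyp}, the main term on the right is therefore at least $c\theta_j^{-1}\|v_j\|^2-C\geq cm_j-C$. Hence
$$
m_j\le Cs_j,\qquad\text{where }s_j=1+\varpi\sum_{l>j}m_l .
$$
It follows that $s_{j-1}\le(1+C\varpi)s_j$. Since $m_l\le\theta_l^{-1}$, we have $s_J\lesssim1$. As $J\lesssim\log\l$, the lemma follows.
\end{proof}

Next we show that the energy crosses $\{x_n=0\}$ only once, in a form that is summable over all angles. From now on $p$ is nondecreasing, vanishes on $(-\infty,1]$, and equals 1 on $[2,\infty)$. We choose it so that $p(\xi)-p(\xi/2)$ has a smooth square root. Thus
$$
B_j=S_j-S_{j+1}=b_j^2
$$
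for multipliers $b_j$ supported in $[\mu_j,4\mu_j]$.

Fix an even function $w$ on $\RR$, with Fourier support in $[-\frac1{100},\frac1{100}]$, such that
$$
w(0)=1,\qquad w(y)\approx(1+|y|)^{-1},\qquad|w^{(i)}(y)|\lesssim(1+|y|)^{-1-i}.
$$
It can be obtained by convolving $(1+y^2)^{-1/2}$ with a nonnegative Schwartz function of small Fourier support. Let $w_j=w(x_n/d_j)$.

A multiplier whose kernel is integrable against $1+|x_n|/d_j$ is bounded on $L^2(w_j^2dx)$. Hence
\begin{equation}\label{weighted}
\|w_jB_ju\|+\mu_j^{-1}\|w_jD_nB_ju\|+\l^{-1}\|w_j\,dB_ju\|\lesssim\|w_jb_ju\| .
\end{equation}
We also use almost orthogonality in the following form. Suppose the functions $h_j(x_n)$ are uniformly bounded and have frequencies at most $\mu_j/50$. Then $\sum h_jB_j$ is bounded on $L^2$, and $\|\sum h_jB_jf\|^2\lesssim\sum\|h_jB_jf\|^2$.

\begin{lemma}\label{lem:cross}
We have $Y^2:=R^{-1}\sum_j\|w_jb_ju\|^2\lesssim\Lambda$.
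\end{lemma}
\begin{proof}
Let $F(y)=\int_0^yw^2$ and $F_j=F(x_n/d_j)$. Set $G_0=F_0$, and $G_j=F_j-F_{j-1}$ for $j\ge1$. Then $|G_j|\lesssim w_j$ for $j\ge1$. Summation by parts gives
$$
A_l:=\sum_{j\le l}G_jS_j=\sum_{j<l}F_jB_j+F_lS_l ,
$$
so the $A_l$ are uniformly bounded. Let $A=A_J$ and $A'=[\p_n,A]$. The operator $S_J$ annihilates $u$, as well as its products with $F_J$ and $\p_nF_J$. So in what follows $A'$ may be replaced by $\sum_{j<J}d_j^{-1}w_j^2B_j$. We have $|\langle i[H,A]u,u\rangle|\lesssim1$, and
\begin{multline}\label{commutator}
\l\langle i[H,A]u,u\rangle=\langle\g^{ns}D_su,A'^*u\rangle+\langle\g^{ns}A'u,D_su\rangle\\
+\langle i[\g^{rs},A]D_su,D_ru\rangle .
\end{multline}

Consider the first two terms on the right. Since $yw(y)^2$ is bounded and $\|[x_n,B_j]\|\lesssim\mu_j^{-1}\le d_j$, almost orthogonality shows that $x_nA'$, $x_nA'^*$ and $R^2A'$ are bounded. By \eqref{hyp}, replacing $\g^{ns}$ by $\delta^{ns}$ therefore costs $O(\l)$. The two terms then become
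$$
2\sum_jd_j^{-1}\langle w_jD_nw_jb_j^2u,u\rangle .
$$
The operator $[w_jD_nw_j,b_j]$ lives on $|\xi_n|\le\mu_{j+3}$ and has norm $O(d_j^{-1})$. Moving one factor $b_j$ to the other side thus costs $d_j^{-2}\theta_jm_{j+3}=\l2^{-j}m_{j+3}$ in the $j$th term. The frequencies of $w_jb_ju$ are at least $\mu_j/2$, and $\mu_j/d_j=\l/R$. So the real part of the first two terms in \eqref{commutator} is at least $\l(Y^2-C\Lambda)$.

For the last term, write
$$
[a,A]=\sum_{j\le J}G_j[a_{\le j},S_j]+\sum_{l\ge1}[a_l,A_{\min(l-1,J)}] .
$$
The $l$th term of the second sum has norm $O(\varpi\mu_l^{-1})$, and by (ii) it lives on $|\xi_n|\le\mu_{l+2}$. This sum therefore contributes $O(\l\varpi\sum m_l)=O(\l\Lambda)$. In the first sum, the terms $j=0,1$ contribute $O(\l m_3)$.

For $j\ge2$, (i) shows that $G_j[a_{\le j},S_j]$ lives on $[\mu_j/2,4\mu_j]$. We may then replace $D_ru$ in \eqref{commutator} by $\sum_{i=j-2}^{j+1}B_iD_ru$, and move $G_j$ onto this factor. By \eqref{weighted}, the $j$th term is bounded by a multiple of
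$$
\mu_j^{-1}\cdot\l(\theta_jm_{j+2})^{1/2}\cdot\l R^{1/2}Y\lesssim\l2^{-j/2}\Lambda^{1/2}Y .
$$
Altogether $Y^2\lesssim\Lambda+\Lambda^{1/2}Y$, which proves the lemma.
\end{proof}

Let $S_j^-$ and $B_j^-$ be the multipliers obtained by reflecting $\xi_n\mapsto-\xi_n$. Lemma \ref{lem:cross} holds for them too, since $H$ is real and its proof applies to $\bar u$. Define
$$
\tilde u=Tu,\qquad T=w_0(1-S_0-S_0^-)+\sum_{j<J}w_j(B_j+B_j^-).
$$
Since $w(0)=1$, we have $\tilde u=u$ on $\{x_n=0\}$. The Fourier support of $\tilde u$ is as claimed. Lemma \ref{lem:angle} handles the first term of $T$, and Lemma \ref{lem:cross} with \eqref{weighted} handles the sum. They give $\|\tilde u\|^2\lesssim R\Lambda$.

It remains to show that $\|H\tilde u\|^2\lesssim R^{-1}\Lambda$. The operator $T$ is bounded, and on $u$ and $\tilde u$ the operator $H$ differs from $\l^{-1}\g^{rs}D_rD_s-\l$ by $O(1)$. So it is enough to bound $\l^{-1}$ times
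$$
[\g^{rs}D_rD_s,T]u=-2i\g^{ns}T'D_su-\g^{nn}T''u+[\g^{rs},T]D_rD_su ,
$$
where the primes denote $x_n$ derivatives of the weights.

The operators $x_nT'$ and $R^2T'$ are bounded, so we may again replace $\g^{ns}$ by $\delta^{ns}$. We have $\mu_j/(\l d_j)=R^{-1}$ and $1/(\l d_j^2)\le R^{-1}$. Hence the argument used for $\|\tilde u\|$ gives
$$
\l^{-1}\left(\|T'D_nu\|+\|T''u\|\right)\lesssim R^{-1}(R\Lambda)^{1/2}.
$$
Finally, by (i), (ii) and Lemma \ref{lem:angle},
$$
\l^{-1}\|[a,S_j]D_rD_su\|\lesssim\sum_{l\ge j}\theta_l^{-1}(\theta_lm_{l+2})^{1/2}\lesssim\theta_j^{-1/2}\Lambda^{1/2},
$$
and the same holds for $S_j^-$. The weights commute with $a$, so summing over $j$ bounds the last term by $R^{-1/2}\Lambda^{1/2}$. This completes the proof of Proposition \ref{prop}.

\section{Examples}\label{sec:examples}
In this section we prove Theorem \ref{thm:examples}. It suffices to construct quasimodes. Indeed, let
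$$
\mathcal N(u)=\|u\|+\l^{-1}\|(\Delta_\g+\l^2)u\| .
$$
Split the spectrum in $[\l/2,2\l]$ into unit intervals. By the Cauchy-Schwarz inequality, the $L^2$ norms of the corresponding pieces of $u$ add up to $O(\mathcal N(u))$. The rest of $u$ has $H^s$ norm $O(\l^{s-1}\mathcal N(u))$ for $0\le s\le2$. In codimension 1 or 2, the trace inequality then gives
\begin{equation}\label{quasi}
\|u\|_{L^2(P)}\lesssim\Big(1+\sup_{\l/2\le\mu\le2\l}\|\Pi_\mu\|_{L^2(M)\to L^2(P)}\Big)\mathcal N(u).
\end{equation}

\begin{proof}[Proof of (a)]
We adapt the construction of von Neumann and Wigner \cite{vnw}. A weak oscillation of the metric will reflect outgoing waves back toward $P$.

Let $\l$ be a large integer, $\varpi=\omega(1/\l)$, and $\psi_0(y)={\rm Ai}(-y)$. Let $\eta=\varpi y^{-1/2}\chi(y)$, where $0\le\chi\le1$ is supported in $[1,\l^{1/3}]$, equals 1 on $[2,\frac12\l^{1/3}]$, and satisfies $|\chi^{(i)}|\lesssim y^{-i}$. Put
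$$
G(y)=\int_0^y\eta\psi_0^2,\qquad\psi=e^{-G}\psi_0,\qquad V=4\eta\psi_0\psi_0'+\eta'\psi_0^2-\eta^2\psi_0^4 .
$$
Direct computation gives $\psi''+(y+V)\psi=0$. The asymptotics of the Airy function give
$$
e^{-G(\infty)}\approx\l^{-\varpi/6\pi},\qquad|V^{(i)}(y)|\lesssim\varpi y^{(i-1)/2}\quad\text{for }i=0,1,2 .
$$
The function $W_\l(x)=\l^{-2/3}V(\l^{2/3}x)$ is supported in $[\l^{-2/3},\l^{-1/3}]$. It satisfies
$$
|W_\l|\lesssim\l^{-2/3},\qquad|W_\l'|\lesssim\varpi,\qquad|W_\l''|\lesssim\l\varpi .
$$
By the concavity of $\omega$, the derivative $W_\l'$ has modulus of continuity $O(\omega)$, uniformly in $\l$.

Choose large integers $\l_j$ with $\l_{j+1}\ge\l_j^{10}$, along which $\omega(1/\l_j)\log\l_j$ grows as rapidly as needed below. The $W_{\l_j}$ have disjoint supports. On $(\RR/2\pi\mathbb Z)^n$ take
$$
\g=dx_n^2+a(x_n)^{-1}|dx'|^2,\qquad a=1-x_n-\sum_jW_{\l_j}(x_n)\quad\text{for }|x_n|\le\tfrac12 ,
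$$
with $a$ smooth and positive elsewhere. Then $\g\in C^{1,\omega}$. The hypersurface $P=\{x_n=0\}$ is curved, because $a'(0)=-1$.

For $\l=\l_j$, let $u$ be $e^{i\l x_1}\psi(\l^{2/3}x_n)$, smoothly cut off to $|x_n|\le\l_{j-1}^{-2/3}$. The earlier perturbations vanish on the support of $u$, and the later ones are $O(\l^{-2})$. For $y\ge0$,
$$
|\psi|\lesssim(1+y)^{-1/4}e^{-G},\qquad|\psi'|\lesssim(1+y)^{1/4}e^{-G},
$$
and $G=G(\infty)$ for $y\ge\l^{1/3}$. For $y<0$, $\psi$ decays rapidly. It follows that
$$
\mathcal N(u)\lesssim\l_{j-1}^2\,\l^{-\frac16-\frac\varpi{6\pi}},\qquad\text{while}\qquad\|u\|_{L^2(P)}\approx1 .
$$
We have $\frac1{6\pi}>\frac1{20}$, and $\omega(1/\mu)\le2\varpi$ for $\mu\ge\l/2$. So (a) follows from \eqref{quasi} once $\l_j^{\omega(1/\l_j)}$ grows fast enough compared to $\l_{j-1}$.
\end{proof}

\begin{proof}[Proof of (b)]
Let $\gamma$ be the geodesic of $P$ which starts in the asymptotic direction. Its curvature vector $\kappa(x_1)$ in $M$ vanishes at $x_1=0$. In Fermi coordinates $(x_1,x'')$ along $\gamma$,
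$$
\g=(1-2\kappa(x_1)\cdot x'')\,dx_1^2+|dx''|^2+O(|x''|^2).
$$
Let $\chi$ be a cutoff equal to 1 near the origin, and add to $\g$ the tensor
$$
\chi(x/\ell)\left(2\kappa(x_1)\cdot x''-\veps|x''|^{1+\alpha}\right)dx_1^2 .
$$
Its $C^{1,\alpha}$ norm is $O(\ell^{1-\alpha}+\veps)$, since $\kappa\cdot x''$ vanishes to second order at the origin. Near the origin, the new inverse metric is the identity plus $\veps|x''|^{1+\alpha}\p_1^2$, up to $O(|x''|^2)$. This is the situation of \cite{ss1}.

Let $\Psi>0$ be the ground state of $-\Delta+\veps|z|^{1+\alpha}$ on $\RR^{n-1}$, with eigenvalue $E$. It decays exponentially. For large $\mu$, set $h=\mu^{-2/(3+\alpha)}$ and $\l^2=\mu^2+Eh^{-2}$. Let $u$ be $e^{i\mu x_1}\Psi(x''/h)$ times a fixed cutoff near the origin. The leading terms of $(\Delta_\g+\l^2)u$ cancel, and the errors have relative size $\mu+\mu^2h^2\lesssim\l$. So $\mathcal N(u)\approx h^{(n-1)/2}$. Since $\gamma\subset P$, we also have $\|u\|_{L^2(P)}\gtrsim h^{(k-1)/2}$. Now apply \eqref{quasi}.
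\end{proof}

\section{Strictly convex boundaries}\label{sec:boundary}
We now prove Theorem \ref{thm:boundary}. By interpolation with the known cases $q=2$ and $q=\infty$, we may take
$$
q=\frac{6n}{3n-4},\qquad\delta=(n-1)\Big(\frac12-\frac1q\Big)=\frac{2(n-1)}{3n}.
$$
Fix a small $\veps>0$, and write $A\lessapprox B$ for $A\lesssim\l^{C\veps}B$, with $C$ depending only on $n$. Let $N=\p M$. Pseudodifferential operators on $N$ are semiclassical with parameter $1/\l$, and $\zeta$ is the scaled frequency. We use their standard calculus, including Egorov's theorem \cite{zworski}.

Let $x$ be the distance to $N$, and let $\gamma$ denote restriction to $x=0$. Near $N$ the metric is $dx^2+\g_x$, and strict convexity means that $\p_x|\zeta|^2_{\g_x}>0$. Set $E=1+\l^{-2}\Delta_N$.

Cut off a normalized cluster to a thin collar and extend it evenly in $x$. The part where $E\le-\frac14$ lies in the elliptic region. The part where $E\ge\frac14$ is transversal to $N$, so its trace is $O(1)$ in $L^2(N)$ by the flux estimate. By Sobolev embedding, both have traces $O(\l^\delta)$ in $L^q(N)$. After a smooth cutoff to $|E|\le\frac12$, we are left with a function $u$ on $\RR\times N$, of bounded support in $x$, such that
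$$
\|u\|+\|H_\infty u\|\lesssim1,\qquad H_\infty=\l^{-1}D_x^2-\l E+\l|x|Q .
$$
Here $Q$ is a self-adjoint pseudodifferential operator on $N$. It depends smoothly on $|x|$ and is independent of $x$ for large $|x|$. On the microsupport of $u$, its principal symbol is $|x|^{-1}(|\zeta|^2_{\g_{|x|}}-|\zeta|^2_{\g_0})$, and outside a compact set it is constant. By strict convexity we can arrange that $Q\ge c>0$.

Decompose $u$ using multipliers $\beta_\theta=\beta(E/\theta^2)$, with $\theta$ dyadic in $[\l^{-1/3},1]$. Here $\beta\in C_c^\infty$ is supported in $(0,\infty)$ or in $(-\infty,0)$, except for the smallest $\theta$, where there is no restriction. It suffices to show that $\|\beta_\theta\gamma u\|_{L^q(N)}\lessapprox\l^\delta$ for each $\theta$.

The range of $\beta_\theta$ is covered by $O(\l\theta^2)$ unit spectral windows on $N$. Interpolating Sogge's $L^{2n/(n-2)}(N)$ bound \cite{sogge} with $L^2$ gives
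\begin{equation}\label{soggeN}
\|\beta_\theta\|^2_{L^2(N)\to L^q(N)}\lesssim\l^{2\delta}\theta^{4/3}.
\end{equation}
The $K$-fold commutator of $E$ with $Q$ is $O(\l^{-K})$, and $\l\theta^2\ge\l^{1/3}$. So if $\chi,\tilde\chi\in C_c^\infty$ and $\tilde\chi=1$ near $\operatorname{supp}\chi$, then
\begin{equation}\label{commE}
\|[Q,\chi(E/\theta^2)]\|\lesssim(\l\theta^2)^{-1},\qquad[Q,\chi(E/\theta^2)](1-\tilde\chi(E/\theta^2))\ \text{is negligible}.
\end{equation}

We first show that the potential may be frozen above the height $X=\l^\veps\theta^2$. In the rest of the section,
$$
H=\l^{-1}D_x^2-\l E+\l\min(|x|,X)\,Q .
$$

\begin{lemma}\label{lem:confine}
If $\chi\in C_c^\infty$ and $v=\chi(E/\theta^2)u$, then $\|Hv\|\lessapprox1$.
\end{lemma}
\begin{proof}
Let $\eta=\exp(-\l\theta(X-|x|)_+)$. Since $\l\theta^3\ge1$, this is negligible for $|x|\lesssim\theta^2$. Let $\varrho$ be $|x|^{1/2}\eta$, smoothly cut off to $|x|\ge K\theta^2$ with $K$ a large constant. Then
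$$
{\rm Re}\langle H_\infty v,\varrho^2v\rangle\ge\l\langle(|x|Q-E)\varrho v,\varrho v\rangle-\l^{-1}\|\varrho'v\|^2 .
$$
Up to negligible terms, $|\varrho'|\lesssim\l\theta\varrho$. On the support of $\varrho$, the term $|x|Q\ge c|x|$ therefore dominates both of the others on the right. Let $\tilde v=\tilde\chi(E/\theta^2)u$. Using \eqref{commE}, we obtain
$$
\l\|x\eta v\|\lesssim1+\|\eta H_\infty v\|\lesssim1+\theta^{-2}\|x\eta\tilde v\| .
$$
Iterate this with successively larger cutoffs. Each step gains $(\l\theta^2)^{-1}\le\l^{-1/3}$, so $\l\|x\eta v\|\lesssim1$, and likewise for $\tilde v$. As $\eta=1$ for $|x|\ge X$, it follows that $\|(H-H_\infty)v\|\lesssim1$ and $\|x\tilde v\|\lesssim X$. By \eqref{commE}, $\|H_\infty v\|\lesssim1+X\theta^{-2}$.
\end{proof}

The next lemma is a Rellich estimate of the kind used in \cite{bht}.

\begin{lemma}\label{lem:trace}
If $(\l\theta^2)^{-1}\le t\le1$, then $\|\beta_\theta\gamma(1+t|H|)^{-1}\|^2\lessapprox\theta^{-2}+(\theta t)^{-1}$.
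\end{lemma}
\begin{proof}
Let $v=\beta_\theta(1+t|H|)^{-1}f$ with $\|f\|=1$. By \eqref{commE}, $\|Hv\|\lessapprox t^{-1}$. Since $Q\ge0$,
$$
\|\p_xv\|^2\le\l\langle Hv,v\rangle+\l^2\langle Ev,v\rangle\lessapprox\l^2\theta^2 .
$$
For the smallest $\theta$, this gives $\|\gamma v\|^2\lesssim\|v\|\|\p_xv\|\lessapprox\l\theta\approx\theta^{-2}$.

If $\beta$ is supported in $(-\infty,0)$, then $\l\theta^2\|v\|^2+\l^{-1}\|\p_xv\|^2\lesssim\langle Hv,v\rangle$. Hence $\|\gamma v\|^2\lesssim(\l\theta^3)^{-1}\|Hv\|^2\lessapprox(\theta t)^{-1}$.

If $\beta$ is supported in $(0,\infty)$, pair $\l Hv$ with $\p_xv$ and integrate over $x>0$. This yields
$$
\|\gamma\p_xv\|^2+\l^2\langle E\gamma v,\gamma v\rangle\lesssim\l^2\|v\|^2+\l\|Hv\|\|\p_xv\|\lessapprox\l^2(1+\theta/t),
$$
and $E\gtrsim\theta^2$ on $\gamma v$.
\end{proof}

When $\theta\ge\l^{-4\veps}$, the two lemmas and \eqref{soggeN} already give the result. So assume $\theta<\l^{-4\veps}$, and set $\tau=\l^{6\veps}(\l\theta^2)^{-1}$.

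Let $m$ be the convolution of $(1+\sigma^2)^{-1}$ with a nonnegative even Schwartz function whose Fourier transform is supported in a small interval. Then $m(\sigma)\approx(1+\sigma^2)^{-1}$, and $\widehat m$ is Lipschitz, has small support, and is smooth on each side of 0. By Lemma \ref{lem:confine} and duality, it suffices to prove
\begin{equation}\label{TT}
\|\beta_\theta\gamma\,m(H)\,\gamma^*\beta_\theta\|_{L^{q'}(N)\to L^q(N)}\lessapprox\l^{2\delta}.
\end{equation}
Write $m=m_*+\sum_tm_t$, where $\widehat m_*$ is supported in $|s|\lesssim\tau$, and $\widehat m_t$ is supported in $|s|\approx t$ for dyadic $t\in[\tau,1]$. Then
$$
|m_*(\sigma)|\lesssim\tau(1+\tau|\sigma|)^{-2},\qquad|m_t(\sigma)|\lesssim t(1+t|\sigma|)^{-2}.
$$
Let $K_*$ and $K_t$ be the corresponding parts of the operator in \eqref{TT}. Since $\tau\lessapprox\theta$, Lemma \ref{lem:trace} gives
\begin{equation}\label{L2}
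\|K_*\|\lessapprox\theta^{-1},\qquad\|K_t\|\lessapprox(t+\theta)\theta^{-2}.
\end{equation}
Applying \eqref{soggeN} on both sides, with a slightly larger $\beta$, we get $\|K_*\|_{L^{q'}\to L^q}\lessapprox\l^{2\delta}\theta^{1/3}$. For $K_t$ we use the following dispersive estimate.

\begin{lemma}\label{lem:kernel}
Let $\varphi=\l^{2\veps}(X+(\l t)^{-1/2})$. The kernel of $K_t$ satisfies
$$
|K_t(z,z')|\lessapprox\l\theta(\l\varphi)^{n-2}.
$$
\end{lemma}
\begin{proof}
We may replace the delta function $\delta(x)$ in $\gamma^*$ by a mollification at scale $\l^{-K}$. For large $K$, this changes all kernels below by $O(1)$. All vectors then have polynomially bounded norm, so negligible operators can be discarded.

In coordinates near $z$, let $\delta_z^a$ be $a(D/\l)\delta_z$ times a fixed spatial cutoff, and put $g_z^a=\gamma^*\beta_\theta\delta_z^a$. Let $a_0$ be a cutoff to a fixed annulus, equal to 1 near the unit cosphere. Up to a negligible error,
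$$
K_t(z,z')=\langle m_t(H)g_{z'}^{a_0},g_z^{a_0}\rangle .
$$
We will use symbols $a$ supported in this annulus with $|\p^\alpha a|\lesssim\varphi^{-|\alpha|}$. Up to negligible terms, $\delta_z^a$ is then supported within distance $\l^\veps(\l\varphi)^{-1}$ of $z$. This distance is much smaller than both $\tau$ and $\varphi t$.

We claim that $\langle e^{-isH}g_{z'}^{a'},g_z^a\rangle$ is negligible in each of the following cases.
\begin{itemize}
\item[(1)] $\tau\lesssim|s|\lesssim t$, and the distance $d(z,z')$ is not comparable to $|s|$.
\item[(2)] $|s|\approx t\approx d(z,z')$, and $a'$ vanishes within distance $C\varphi$ of the line spanned by $d_{z'}d(z,z')$.
\end{itemize}

Let $V(s)=e^{i\l sE}$. Up to a negligible error, $\beta_\theta$ is a superposition of the $V(s')$ with $|s'|\le\l^\veps(\l\theta^2)^{-1}\ll\tau$. So it suffices to consider
\begin{equation}\label{pairing}
\big\langle\,\mathcal W\gamma^*\delta_{z'}^{a'},\ V(-\sigma)\gamma^*\delta_z^a\,\big\rangle,\qquad\mathcal W=V(-s-s')e^{-isH}V(s'),
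\end{equation}
with $|\sigma-s|\ll\tau$. The operator $\mathcal W$ is the propagator, over an interval of length $|s|$, of
$$
\l^{-1}D_x^2+\l\min(|x|,X)\,V(-r)QV(r),
$$
where $r$ is the time variable. By Egorov's theorem, the $V(-r)QV(r)$ form a bounded family of pseudodifferential operators.

Let $\chi$ be a cutoff at scale $\ell$, either in the position on $N$ with $\ell\ge\l^{\veps-1}$, or in $\zeta$ with $\ell\ge\l^{\veps-1/2}$. It commutes with $D_x^2$. Its commutator with the potential is $O(X/\ell)$, and is negligible outside a slightly larger cutoff. Apply Duhamel's formula along a chain of nested cutoffs. Each step gains $X|s|/\ell$. Hence, up to negligible errors, $\mathcal W$ moves positions by at most $\l^\veps(X|s|+\l^{-1})$ and frequencies by at most $\varphi$. In particular, the first vector in \eqref{pairing} is concentrated at distance $o(|s|)$ from $z'$, and at distance $O(\varphi t)$ when $|s|\approx t$. Its frequencies lie within $O(\varphi)$ of $\operatorname{supp}a'$.

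For the second vector we use the short time parametrix \cite{bgt0}. At frequencies $|\zeta|\approx1$, the kernel of $V(-\sigma)$ is negligible unless $d(y,y')\approx|\sigma|$. There it is $e^{-i\l d(y,y')^2/4\sigma}$ times an amplitude that varies on the scale $|\sigma|$. This proves (1). In case (2), cut off the second vector to a ball of radius $O(\varphi t)$ about $z'$. Since $\l\varphi^2t\ge\l^{4\veps}$, its frequencies then lie within $O(\varphi)$ of the indicated line. This proves (2).

By (1), we may assume $d(z,z')\approx t$. Apply (2) at $z'$, and then its adjoint at $z$. We may thus replace $a_0$, at each of the two points, by its cutoff to an $O(\varphi)$ neighborhood of a line. Since $|m_t(\sigma)|\lesssim t\,m(t\sigma)$, the Cauchy-Schwarz inequality reduces us to bounding $\langle t\,m(tH)g_z^a,g_z^a\rangle$ for such an $a$. By (1) with $z'=z$, only times $|s|\lesssim\tau$ contribute to this quantity. Arguing as for $K_*$, we find
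$$
\langle t\,m(tH)g_z^a,g_z^a\rangle\lessapprox\theta^{-1}\|\beta_\theta\delta_z^a\|^2_{L^2(N)}+1 .
$$

Finally, let $v$ be a normalized unit cluster on $N$. Use the flux estimate \eqref{flux} along the line, and Bernstein's inequality in the $n-2$ remaining variables. They give $|\langle v,\delta_z^a\rangle|^2\lesssim(\l\varphi)^{n-2}$. Summing over the $O(\l\theta^2)$ windows, we obtain $\|\beta_\theta\delta_z^a\|^2\lesssim\l\theta^2(\l\varphi)^{n-2}$, which proves the lemma.
\end{proof}

We now interpolate Lemma \ref{lem:kernel} with \eqref{L2}. Since $\frac2q=\frac{3n-4}{3n}$ and $1-\frac2q=\frac4{3n}$,
$$
\|K_t\|_{L^{q'}\to L^q}\lessapprox\l^{2\delta}\Big((t+\theta)^{3n-4}\,(\varphi^2\theta^{-3})^{2(n-2)}\Big)^{\frac1{3n}}.
$$
Because $\l\theta^3\gtrsim1$ and $\l\theta^2t\ge1$, we have
$$
\varphi^2\theta^{-3}\lessapprox\theta+(\l t\theta^3)^{-1}\lesssim(t+\theta)^{-1}.
$$
Therefore $\|K_t\|_{L^{q'}\to L^q}\lessapprox\l^{2\delta}(t+\theta)^{1/3}$. Summing over $t$ gives \eqref{TT}, and this completes the proof of Theorem \ref{thm:boundary}.

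\end{document}
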